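\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{xcolor}
\usepackage[framemethod=tikz]{mdframed}
\usepackage{enumitem}
\setlist{noitemsep,topsep=3pt,parsep=3pt}
\usepackage[colorlinks=true,linkcolor=red,citecolor=green!50!black]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newmdenv[backgroundcolor=gray!25,nobreak=true]{graybox}
\renewcommand{\paragraph}[1]{\par\vspace{0.15cm}\noindent{\bf #1}}
\newcommand{\congest}{$\mathsf{CONGEST}$}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\PieceSpanner}{\mathsf{PieceSpanner}}
\newcommand{\Split}{\mathsf{Split}}

\begin{document}

\title{Simple Deterministic Distributed Construction of Spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A spanner is a sparse subgraph that approximately preserves distances. We study how to
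build one deterministically in the \congest\ model, where messages have $O(\log n)$ bits.
Grossman and Parter showed that for $k>2$, a $(2k-1)$-spanner with $O(k\cdot n^{1+1/k})$
edges of an unweighted graph can be built in $O(2^k\cdot n^{1/2-1/k})$ rounds when $k$ is
even, and in $O(2^k\cdot n^{1/2-1/(2k)})$ rounds when $k$ is odd. Later works reached
polylogarithmic time using general derandomization machinery.

We give a short, self-contained proof of their theorem, with $O(\log^7 n)$ rounds for every
$k$. The algorithm first partitions the \emph{edges} into pieces that have fewer than $3n$
vertices in total and that can each compute sums quickly. Every piece then builds a spanner
on its own, with one pairwise independent hash function per level of clustering.
\end{abstract}

\tableofcontents

\section{Introduction \& Related Work}
Every $n$-vertex graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges, and this is tight
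if Erd\H{o}s' girth conjecture holds. A distributed algorithm comes within a factor $k$ of
this bound in time depending only on $k$ if it may use randomness
\cite{BS07}, or if it may use long messages \cite{DGPV08}. This paper concerns the case in
which it may use neither.

\paragraph{State of the art with polynomially many rounds:}
Derbel, Mosbah and Zemmari \cite{DMZ10} gave an algorithm with $O(n^{1-1/k})$ rounds.
Grossman and Parter \cite{GP17} reduced this to $O(2^k\cdot n^{1/2-1/k})$ rounds for even
$k$, with $O(k\cdot n^{1+1/k})$ edges. Their proof combines a hierarchy of superclusters,
balanced partitions of trees, a separate construction for unbalanced bipartite graphs,
ruling sets in power graphs, and recursion.

\paragraph{State of the art with polylogarithmically many rounds:}
Ghaffari and Kuhn \cite{GK18} derandomized the Baswana-Sen algorithm \cite{BS07} by going
through the color classes of a network decomposition. With the decomposition of
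Rozho\v{n} and Ghaffari \cite{RG20} this takes polylogarithmic time, but the spanner is
larger than that of \cite{GP17} by a factor of $\log n$. Bezdrighin et al.\ \cite{BEG22}
removed this factor, using network decomposition together with a pseudorandom generator of
Gopalan and Yehudayoff \cite{GY20}. Ghaffari et al.\ \cite{GGHIR23} obtained the same bounds
with efficient local computation. They break each sampling step into $O(\log n)$ smaller
pairwise independent steps, and derandomize these under a common potential function.

The last two results imply the theorem of \cite{GP17}, and they are the closest to our
work. They are also stronger than what we prove: they give $O(nk+n^{1+1/k}\log k)$ edges,
and they have versions for weighted graphs. What we contribute is a simpler proof.

\subsection{Our Contribution}
We prove the following from scratch.
\begin{graybox}
\begin{theorem}\label{thm:main}
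There is a deterministic \congest\ algorithm that, for any unweighted $n$-vertex graph $G$
and any integer $k\geq 1$, computes a $(2k-1)$-spanner of $G$ with $O(k\cdot n^{1+1/k})$
edges in $O(\log^7 n)$ rounds.

In particular, for every $k>2$ the number of rounds is $O(2^k\cdot n^{1/2-1/k})$ if $k$ is
even, and $O(2^k\cdot n^{1/2-1/(2k)})$ if $k$ is odd.
\end{theorem}
\end{graybox}
The second part is the main theorem of \cite{GP17}, for the whole range $k>2$ announced and
proved there.\footnote{For $k=2$, \cite{GP17} has a separate theorem with $O(\log n)$
rounds, which we do not reprove.}

The proof consists of two independent lemmas. In a \emph{summation} over a subgraph $P$,
each vertex of $P$ holds an $O(\log n)$-bit integer, and each vertex of $P$ must learn the
total. The first lemma says that summations are all the coordination a spanner needs.
\begin{graybox}
\begin{lemma}[Spanners from Summations]\label{lem:piece}
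Let $P$ be a subgraph of $G$ with $N$ vertices, and let $k\leq\lceil\log n\rceil$. A
$(2k-1)$-spanner of $P$ with $O(k\cdot N\cdot n^{1/k})$ edges can be computed
deterministically with $O(k)$ rounds on the edges of $P$ and $O(k\log n)$ summations
over $P$.
\end{lemma}
\end{graybox}
The second lemma provides the summations, whatever the diameter of $G$ is.
\begin{graybox}
\begin{lemma}[Splitting Lemma]\label{lem:split}
In $O(\log^7 n)$ deterministic rounds, the edges of $G$ can be partitioned into subgraphs
$P_x$, called \emph{pieces}, such that:
\begin{description}
\item[(P1)] $\sum_x |V(P_x)|<3n$.
\item[(P2)] All pieces can perform one summation each, simultaneously, in $O(\log^4 n)$
rounds.
\end{description}
Each vertex learns the piece of each of its edges.
\end{lemma}
\end{graybox}

\subsection{Our Approach and Key Ideas in a Nutshell}
\paragraph{The randomized starting point.}
In each phase of the Baswana-Sen algorithm, every cluster center survives with probability
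about $n^{-1/k}$. A vertex that is adjacent to a surviving cluster joins one. Any other
vertex is \emph{missed}, and it adds an edge to each adjacent cluster. Choosing the
survivors is the only random step.

\subsubsection{Key Idea (I): Pairwise Independence Is Enough}
Suppose that centers survive with probability $1/q$, pairwise independently. By Chebyshev's
inequality, a vertex adjacent to $d$ clusters is missed with probability at most $q/d$.
This is a weak tail bound, but a missed vertex adds only $d$ edges, so its expected cost is
at most $q$ for every $d$. A seed of $O(\log n)$ bits therefore suffices for a whole phase.
If we also put a price on each surviving center, a single telescoping sum bounds the size
of the spanner and shows that no center survives $k$ phases.

\subsubsection{Key Idea (II): Split Boundary Vertices Instead of Deleting Them}
To agree on a good seed, vertices must add up their costs. The clustering of \cite{RG20}
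forms groups that can compute sums, but it separates the groups by deleting vertices, whose
edges then still have to be dealt with. We change one rule of that algorithm. A vertex that
would be deleted is \emph{split} into two copies, one for each side of the boundary. No
edge is lost, so a single run covers the entire graph, and the number of vertices grows
only by a constant factor.

The resulting pieces are independent instances of the spanner problem, and the union of
their spanners is a spanner of $G$. Thus no color classes or power graphs are needed, and
no seed has to be coordinated across a boundary. The Baswana-Sen clusters do not even
communicate internally, since anyone who knows the seed can tell whether a center survives.

\paragraph{A note on the origin of the ideas:}
The phases in Section~\ref{sec:piece} are those of \cite{BS07}. Fixing a short seed by
conditional expectations is a classical method \cite{Luby93}, which was applied to
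distributed spanners in \cite{CPS17,GK18}. Minimizing the total cost of the missed
vertices, rather than avoiding misses, is the approach of \cite{BEG22,GGHIR23}. Chebyshev's
inequality was used for pairwise independent hitting sets in \cite{FGG22}, for example. The
process in Section~\ref{sec:general}, its growth argument and its trees follow \cite{RG20},
and clusters that overlap on their boundaries go back to the sequential covers of
\cite{AP90}. We have not seen the splitting rule, or the resulting reduction to independent
pieces, in earlier distributed constructions.

\paragraph{Roadmap.}
Section~\ref{sec:piece} proves Lemma~\ref{lem:piece}, which already handles graphs of small
diameter. Section~\ref{sec:general} proves Lemma~\ref{lem:split} and then
Theorem~\ref{thm:main}.

\section{Preliminaries, Notation and Model}
\paragraph{Spanners.}
Graphs are simple, undirected and unweighted, and $\dist(u,v,H)$ is the distance between
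$u$ and $v$ in $H$. A subgraph $H\subseteq G$ is a \emph{$(2k-1)$-spanner} of $G$ if
$\dist(u,v,H)\leq(2k-1)\cdot\dist(u,v,G)$ for all $u,v$. It suffices to check this for
adjacent $u,v$. Logarithms are in base $2$, and $[\mathcal{E}]$ is $1$ if $\mathcal{E}$
holds and $0$ otherwise.

\paragraph{The Communication Model.}
In each synchronous round of the \congest\ model \cite{Peleg00}, every vertex may send
$O(\log n)$ bits to each neighbor. Vertices have distinct $L$-bit IDs, where $L=O(\log n)$,
and we identify a vertex with its ID. All vertices know $k$, $L$ and $n$. As in
\cite{GP17}, a constant-factor estimate of the number of vertices is enough, because we use
$n$ only as an upper bound. By padding the IDs we may assume that $2^L\geq 4n$.

\section{$(2k-1)$-Spanners from Summations}\label{sec:piece}
This section proves Lemma~\ref{lem:piece}. Vertices and neighbors are those of the subgraph
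$P$, which has $N\leq n$ vertices. Let $q$ be the power of two with
$2n^{1/k}<q\leq 4n^{1/k}$.

\subsection{Key Tool (I): Sampling with a Short Seed}
View $L$-bit strings as elements of the field $\mathbb{F}$ of size $2^L$. A \emph{seed} is
a pair $\sigma=(\alpha,\beta)\in\mathbb{F}^2$. It \emph{keeps} the vertex $z$ if the first
$\log q$ bits of $\alpha z+\beta$ are zero. For a uniformly random seed and $z\neq z'$, the
pair $(\alpha z+\beta,\alpha z'+\beta)$ is uniform in $\mathbb{F}^2$. Hence vertices are
kept with probability $1/q$, pairwise independently.

\begin{lemma}\label{lem:miss}
For every set $S$ of vertices,
$|S|\cdot\Pr_\sigma[\sigma\text{ keeps no vertex of }S]\leq q$.
\end{lemma}
\begin{proof}
Assume that $S\neq\emptyset$. The number $X$ of kept vertices in $S$ has mean $\mu=|S|/q$
and, by pairwise independence, variance at most $\mu$. Chebyshev's inequality gives
$\Pr[X=0]\leq\mu/\mu^2=q/|S|$.
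\end{proof}

\begin{lemma}\label{lem:seed}
Suppose that each vertex $v$ knows a function $f_v$ from seeds to nonnegative
$O(\log n)$-bit integers. With $4L$ summations, the vertices can agree on a seed at which
$\sum_v f_v$ is at most its average over all seeds.
\end{lemma}
\begin{proof}
For a bit string $\pi$, let $W(\pi)=\sum_v\sum_\sigma f_v(\sigma)$, where $\sigma$ ranges
over the seeds with prefix $\pi$. Each $v$ can compute its own term, which has $O(\log n)$
bits, so $W(\pi)$ costs one summation. Start from the empty prefix. Repeatedly compute
$W(\pi0)$ and $W(\pi1)$, and append the bit with the smaller value ($0$ in a tie). Since
$W(\pi)=W(\pi0)+W(\pi1)$, the $2L$ iterations reduce $W$ by a factor of at least $2^{2L}$,
which is the number of seeds.
\end{proof}

\subsection{Algorithm $\PieceSpanner$}
The algorithm has $k$ phases. After phase $i$ there is a set $Z_i$ of \emph{centers}, each
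vertex knows whether it is in $Z_i$, and each vertex $v$ holds a value
$c_i(v)\in Z_i\cup\{\bot\}$. Initially $Z_0=V(P)$, $c_0(v)=v$, and $H$ has no edges.

\begin{graybox}
\begin{center}\textbf{\large Phase $i$ of Algorithm $\PieceSpanner$}\end{center}
\noindent\textbf{(SI): Learning the adjacent clusters.}
Each vertex $v$ collects the set $S_v\subseteq Z_{i-1}$ of values $c_{i-1}(u)\neq\bot$ held
by its neighbors $u$. For $z\in S_v$, \emph{connecting $v$ to $z$} means adding to $H$ one
edge from $v$ to a neighbor $u$ with $c_{i-1}(u)=z$.

\smallskip\noindent\textbf{(SII): Selecting the centers.}
Choose a seed by applying Lemma~\ref{lem:seed} to the functions
\[
f_v(\sigma)=|S_v|\cdot[\sigma\text{ keeps no vertex of }S_v]
\;+\;q^{i+1}\cdot[v\in Z_{i-1}\text{ and }\sigma\text{ keeps }v].
\]
Let $Z_i$ be the set of vertices of $Z_{i-1}$ that this seed keeps.

\smallskip\noindent\textbf{(SIII): Adding edges.}
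Each vertex $v$ computes $S_v\cap Z_i$ from the seed.
\begin{itemize}
\item If $S_v\cap Z_i\neq\emptyset$, then $v$ picks one $z$ in this set, connects to it,
and sets $c_i(v)=z$.
\item Otherwise $v$ is \emph{missed}. It connects to every $z\in S_v$ and sets
$c_i(v)=\bot$.
\end{itemize}
\end{graybox}

\subsection{Analysis of $\PieceSpanner$}
\paragraph{Size Analysis.}
Let $A_i$ be the sum of $|S_v|$ over the vertices missed in phase $i$. At the chosen seed,
$\sum_v f_v$ equals $A_i+q^{i+1}|Z_i|$. Bounding its average by Lemma~\ref{lem:miss}, we get
\[
A_i+q^{i+1}|Z_i|\;\leq\;Nq+q^{i}|Z_{i-1}|.
\]
Summing over $i=1,\ldots,k$ and using $|Z_0|=N$ gives
\begin{equation}\label{eq:telescope}
\sum_{i=1}^k A_i+q^{k+1}|Z_k|\;\leq\;(k+1)Nq.
\end{equation}
A vertex that is not missed in a phase adds one edge in that phase. Hence $H$ has at most
$(k+1)Nq+kN=O(k\cdot N\cdot n^{1/k})$ edges.

\paragraph{Stretch Analysis.}
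Since $q^k>2^kn\geq(k+1)N$, the right side of \eqref{eq:telescope} is less than $q^{k+1}$.
So $Z_k=\emptyset$, and every vertex is missed in phase $k$. Also, by induction on $i$, if
$c_i(v)\neq\bot$ then $\dist(v,c_i(v),H)\leq i$: the vertex $v$ has an edge of $H$ to some
$u$ with $c_{i-1}(u)=c_i(v)$.

Now take an edge $\{u,v\}$ of $P$. Let $i\leq k$ be the first phase in which one of its
endpoints, say $v$, is missed. Then $z=c_{i-1}(u)$ is not $\bot$, so $z\in S_v$, and $v$
adds an edge to some $w$ with $c_{i-1}(w)=z$. Therefore
\[
\dist(v,u,H)\;\leq\;1+\dist(w,z,H)+\dist(z,u,H)\;\leq\;1+2(i-1)\;\leq\;2k-1.
\]

\paragraph{Round Complexity.}
As $k\leq\lceil\log n\rceil$, we have $q^{k+1}\leq 4^{k+1}n^2=n^{O(1)}$, so the values of
$f_v$ have $O(\log n)$ bits. Each phase uses $4L$ summations, and $O(1)$ rounds to exchange
the values $c_{i-1}$ and announce the added edges. This proves Lemma~\ref{lem:piece}.\qed

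\section{$(2k-1)$-Spanners in General Graphs}\label{sec:general}
\subsection{Key Tool (II): Splitting the Graph into Pieces}
We now prove Lemma~\ref{lem:split}. Each vertex of $G$ simulates one or more \emph{copies}
of itself, and each of its edges is held by exactly one of these copies. Thus every edge of
$G$ joins two copies, which we call \emph{neighbors}. Every copy has an $L$-bit
\emph{label}, and each end of an edge has the label of the copy that holds it. Initially
every vertex has a single copy, labeled with its ID.

The goal is to give both ends of every edge the same label, and phase $j=1,\ldots,L$ takes
care of the $j^{th}$ bit. In phase $j$, a label is \emph{red} if its $j^{th}$ bit is $1$ and
\emph{blue} otherwise. Copies and ends of edges have the color of their label.

\begin{graybox}
\begin{center}\textbf{\large Phase $j$ of Algorithm $\Split$}\end{center}
\noindent Perform the following step $R=L\lceil\log 3n\rceil$ times.

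\smallskip\noindent\textbf{(SI): Applying.}
Every blue copy with a red neighbor picks one such neighbor, its \emph{sponsor}, and
applies to the sponsor's label.

\smallskip\noindent\textbf{(SII): Counting.}
For every red label $x$, count the number $s_x$ of copies labeled $x$ and the number $a_x$
of applicants to $x$.

\smallskip\noindent\textbf{(SIII): Growing or closing.}
\begin{itemize}
\item If $a_x>s_x/L$, then $x$ \emph{grows}: all its applicants change their label to $x$.
\item Otherwise $x$ \emph{closes}: each of its applicants creates a new copy labeled $x$,
and hands over to it those of its edges whose other end was red at the start of the step.
\end{itemize}
\end{graybox}

Two facts can be read off the rules.
\begin{description}
\item[(F1)] A red copy keeps its label and its set of edges until the phase ends.
\item[(F2)] An edge that has a red end at the start of a step has two red ends after it.
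\end{description}
Indeed, for (F2), a copy that holds the blue end of such an edge is an applicant. It either
turns red or hands the edge to a new red copy.

\begin{lemma}\label{lem:closed}
Once a red label $x$ closes, no copy labeled $x$ has a blue neighbor for the rest of the
phase. In particular, $x$ receives no further applicants in this phase.
\end{lemma}
\begin{proof}
After the step in which $x$ closes, each copy labeled $x$ either had this label before or
has just been created. In both cases, all its edges had a red end at the start of the step.
By (F2) they now have two red ends, and by (F1) they stay so. Without applicants, no other
copy acquires the label $x$.
\end{proof}

\begin{lemma}\label{lem:count}
At all times there are fewer than $3n$ copies.
\end{lemma}
\begin{proof}
Consider a phase that starts with $M$ copies. By Lemma~\ref{lem:closed}, a red label $x$
creates copies only when it first closes, and then it creates at most $s_x/L$ of them. The
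$s_x$ copies counted at that moment are among the original $M$, because copies created in
this phase carry labels that have already closed. By (F1), no copy is counted by two
different labels. So the phase creates at most $M/L$ copies, and the total never exceeds
$(1+1/L)^L\cdot n<3n$.
\end{proof}

\begin{lemma}\label{lem:agree}
After phase $j$, the labels at the two ends of every edge agree on their first $j$ bits.
\end{lemma}
\begin{proof}
We use induction on $j$. During phase $j$, an end of an edge can change its label only to
that of the sponsor of the copy holding it. A copy and its sponsor are neighbors, so they
agree on the first $j-1$ bits. Hence, step after step, no end changes these bits, and the
agreement on them persists.

For bit $j$, note that a red label $x$ can grow only if $s_x\geq1$, and that growing
multiplies $s_x$ by more than $1+1/L$. If $x$ grew in all $R$ steps, it would have more
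than $(1+1/L)^R\geq2^{R/L}\geq3n$ copies, contradicting Lemma~\ref{lem:count}. So every red
label closes, and by Lemma~\ref{lem:closed} the phase ends with no edge between a red copy
and a blue copy.
\end{proof}

\paragraph{Defining the Pieces.}
After phase $L$, let $P_x$ consist of the edges whose ends are labeled $x$, together with
their endpoints in $G$. By Lemma~\ref{lem:agree}, the pieces partition the edges of $G$.
Every vertex of $P_x$ has a copy labeled $x$, so Lemma~\ref{lem:count} gives (P1).

\paragraph{Round Complexity.}
For each label $x$ we maintain a rooted tree $T_x$, whose nodes are simulated by vertices
of $G$. Its root represents the initial copy of the vertex with ID $x$. Whenever a copy
acquires the label $x$, by relabeling or by creation, we add a new node to represent it.
This node is a child of the sponsor's node, and the link between them uses the edge of $G$
over which the application was made. Nodes are never removed: if a copy later changes its
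label, its old node stays as a relay.

The depth of a tree increases by at most one per step, so it is at most $LR$. An edge of
$G$ receives a link only in a step at whose start it has one red end and one blue end. By
(F1) and (F2), this happens at most once per phase. Thus each edge carries at most $L$
links, and $L$ rounds in $G$ simulate one round on all the trees together. Adding up
numbers toward the roots and broadcasting the totals therefore takes
$O(L^2R)=O(\log^4n)$ rounds.

This proves (P2), since every vertex of $P_x$ simulates a node of $T_x$ at which it can
enter its number and read the total. It also implements (SII): each copy labeled $x$
contributes $1$ to $s_x$, and contributes to $a_x$ the number of applicants it sponsors.
The rest of a step takes $O(1)$ rounds between neighbors. The $LR$ steps take
$O(L^3R^2)=O(\log^7n)$ rounds in total. This proves Lemma~\ref{lem:split}.\qed

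\subsection{$(2k-1)$-Spanners in $O(\log^7 n)$ Rounds}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $k\leq\lceil\log n\rceil$. For larger $k$, the algorithm with parameter
$\lceil\log n\rceil$ gives a smaller stretch and $O(n\log n)=O(kn)$ edges.

Compute the pieces of Lemma~\ref{lem:split}, apply Lemma~\ref{lem:piece} to all of them in
parallel, and output the union $H$ of their spanners. Every edge of $G$ lies in some piece,
so its endpoints are at distance at most $2k-1$ in $H$. By (P1), the number of edges in $H$
is
\[
\sum_x O\big(k\cdot|V(P_x)|\cdot n^{1/k}\big)=O\big(k\cdot n^{1+1/k}\big).
\]
The pieces are edge-disjoint, so their rounds between neighbors do not interfere, and by
(P2) they can perform their summations in lockstep. The total number of rounds is
$O(\log^7n)+O(k\log n)\cdot O(\log^4n)=O(\log^7n)$.

Finally, $\log^7n=O(n^{1/4})$, while $1/2-1/k\geq1/4$ for even $k\geq4$ and
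$1/2-1/(2k)\geq1/3$ for odd $k\geq3$. This gives the second part of the theorem.
\end{proof}

\end{document}
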